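\documentclass[aps,prd,12pt,tightenlines,nofootinbib,amsmath,amssymb]{revtex4}
\usepackage{mathrsfs}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}
\title{Bulk fermions and brane terms from Higgsless unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Bulk fermions with gauge invariant brane terms are known to satisfy the sum
rules of tree level unitarity. We prove a converse, starting from four
dimensional masses and bounded coupling matrices. Without scalars, the sum
rule for a single massive vector boson turns its coupling matrix into a fifth
coordinate. Unless its current is conserved, the number of fermions grows at
least linearly with the mass. We find the optimal coefficient and a
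logarithmic upper bound on the mass of the first heavy fermion. If the growth
is linear, the fermions obey a five dimensional Dirac equation almost
everywhere. For solutions with finitely many branes we determine all boundary
conditions. With overlap couplings to any compact gauge group, the sum rules
hold if and only if these conditions respect the reduced gauge symmetry. In
the electroweak model with only up- and down-type charges, the overlap form of
the couplings to the $SU(2)$ towers is itself a consequence of the sum rules.
\end{abstract}
\maketitle

\section{Introduction}
A gauge symmetry can be broken without a physical scalar by boundary
conditions~(BCs) in an extra dimension~\cite{CGMPT}. The growth of scattering
amplitudes is then cancelled by Kaluza-Klein~(KK) modes~\cite{CDH,CGMPT,OS}.
The mechanism was proposed for electroweak symmetry breaking~(EWSB) before the
Higgs boson was found, and it applies to other gauge groups as well. Fermion
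masses are obtained by placing the fermions in the bulk and adding brane
masses, brane kinetic terms~(BKTs) or mixing with brane
fermions~\cite{CGHST}.

Schwinn~\cite{Schwinn} verified the sum rules~(SRs) of tree level
unitarity~\cite{SR} and the Ward identities~(WIs) for these three
constructions in a flat extra dimension. In each of them the brane terms have
to respect the gauge symmetry that survives on the brane. The cancellations
were later studied for the top quark, in deconstructed models and without five
dimensional Lorentz invariance~\cite{Top,FS,CCCS}. Recently Bertucci,
Bonifacio and Schrader~\cite{BBS} established fermionic SRs for ten
dimensional super Yang-Mills theory on any closed six dimensional spin
manifold. All of these verifications begin with a given lagrangian.

Less is known in the opposite direction. The classical derivation of
spontaneously broken gauge theories from unitarity~\cite{SR} assumes finitely
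many particles. Without scalars, the SRs require heavy fermions~\cite{Top},
and infinite towers cannot be avoided~\cite{JKZ,Trott}. To our knowledge it
has remained open how dense the fermion tower must be, whether it has to come
from an extra dimension, and whether there are consistent mechanisms besides
those checked in~\cite{Schwinn}.

We answer these questions by solving the SRs. One of them has the form of the
first order condition of noncommutative geometry, and the idea of recovering a
space from that condition is due to Connes~\cite{Connes}. His theorem needs
smoothness, finiteness and orientability axioms that the SRs do not supply,
and it yields closed manifolds, which have no branes. We therefore give a
direct construction.

Section~\ref{sec:sr} states the SRs and our assumptions. In
section~\ref{sec:single} we construct the fifth coordinate and derive two
bounds on the spectrum. The Dirac equation and the brane terms are
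reconstructed in section~\ref{sec:rec}. Up to that point the gauge bosons need
not be KK modes. Section~\ref{sec:gauge} treats the full set of SRs for a KK
tower of gauge bosons.

\section{Sum rules for Higgsless fermion masses}\label{sec:sr}
\subsection{Masses and couplings}
Consider Weyl fermions with a conserved fermion number, coupled to real vector
bosons $A^\alpha$ of mass $m_\alpha$:
\begin{equation}\label{eq:lag}
\mathscr L=\psi_L^\dagger\bar\sigma^\mu(\ii\partial_\mu+T_L^\alpha A^\alpha_\mu)\psi_L
+\psi_R^\dagger\sigma^\mu(\ii\partial_\mu+T_R^\alpha A^\alpha_\mu)\psi_R
-(\psi_R^\dagger\mathcal M\psi_L+\text{h.c.}).
\end{equation}
The fermion species span a Hilbert space $\HH=\HH_L\oplus\HH_R$, on which we
define
\begin{equation}
D=\begin{pmatrix}0&\mathcal M^\dagger\\ \mathcal M&0\end{pmatrix},\qquad
T^\alpha=\begin{pmatrix}T_L^\alpha&0\\0&T_R^\alpha\end{pmatrix},\qquad
G^\alpha=\ii[D,T^\alpha].
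\end{equation}
The operator $D$ is self-adjoint, with domain $\DD$. A Dirac fermion of mass
$m$ contributes the eigenvalues $\pm m$. By the three point WI,
$G^\alpha/m_\alpha$ is the Yukawa matrix of the Goldstone boson~(GB) of
$A^\alpha$, up to a sign~\cite{Schwinn}. Massless vector bosons have
$G^\alpha=0$. We assume:
\begin{itemize}
\item[(A1)] The number $N(\Lambda)$ of Weyl fermions with mass below $\Lambda$
is finite for every $\Lambda$.
\item[(A2)] Each of the matrices $T^\alpha$ and $G^\alpha$ is bounded.
\end{itemize}
Both assumptions hold in the models of~\cite{CGHST,Schwinn}. By (A2), the
matrix identity $DT^\alpha=T^\alpha D-\ii G^\alpha$ shows that $T^\alpha$ maps
eigenvectors of $D$ into $\DD$. Since $D$ is closed, $T^\alpha$ preserves
$\DD$ and the identity holds there.

\subsection{Unitarity cancellations}
Let $g^{\alpha\beta\gamma}$ be the totally antisymmetric triple gauge boson
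couplings. If no scalars are exchanged, the terms of order $E^2$ and $E$ in
$\bar ff\to A^\alpha A^\beta$ cancel precisely when~\cite{SR,Schwinn}
\begin{subequations}\label{eq:srs}
\begin{align}
[T^\alpha,T^\beta]&=\ii\sum_\gamma g^{\alpha\beta\gamma}T^\gamma,\\
[T^\alpha,G^\beta]&=\ii\sum_{m_\gamma\neq0}g^{\alpha\beta\gamma}\,
\frac{m_\beta^2+m_\gamma^2-m_\alpha^2}{2m_\gamma^2}\,G^\gamma .
\end{align}
\end{subequations}
For $\alpha=\beta$ all other vector bosons drop out, as noted for
$ZZ\to t\bar t$ in~\cite{Top}. Writing $X=T^\alpha$ and $V=G^\alpha$, we are
left with
\begin{equation}\label{eq:single}
V=\ii[D,X],\qquad [X,V]=0 .
\end{equation}
The case $V=0$ is that of a conserved current.
Sections~\ref{sec:single} and~\ref{sec:rec} apply to any pair of bounded
hermitian operators that satisfies~\eqref{eq:single}, with $X$ preserving
chirality.

\section{Consequences of a single sum rule}\label{sec:single}
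We first show that $X$ and $V$ behave like a position and a velocity. We then
use this to bound the density of the fermion tower and the mass of its first
member.

\subsection{The fifth coordinate}\label{sec:coord}
From~\eqref{eq:single} we have on $\DD$
\begin{equation}\label{eq:chain}
Df(X)=f(X)D-\ii f'(X)V
\end{equation}
for polynomials $f$. Approximating $f$ and $f'$ uniformly on the spectrum of
$X$ extends this to all $f\in C^1$, because $D$ is closed.

Let $E(\dd x)$ be the spectral measure of $X$. For $\phi,\psi\in\DD$ define
the finite measure
\begin{equation}\label{eq:nu}
\nu_{\phi\psi}(\dd x)=\ii\la\phi,E(\dd x)D\psi\ra-\ii\la D\phi,E(\dd x)\psi\ra .
\end{equation}
The matrix element of~\eqref{eq:chain} reads
$\int f'(x)\la\phi,E(\dd x)V\psi\ra=-\int f\,\dd\nu_{\phi\psi}$. Thus
$\nu_{\phi\psi}$ is the distributional derivative of the compactly supported
measure $\la\phi,E(\dd x)V\psi\ra$, and
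\begin{equation}\label{eq:current}
\la\phi,E(\dd x)V\psi\ra=j_{\phi\psi}(x)\,\dd x,\qquad
j_{\phi\psi}(x)=\nu_{\phi\psi}\bigl((-\infty,x]\bigr).
\end{equation}
This is a continuity equation for a current $j$ in the $x$ direction. The
current is defined at every point and has bounded variation.

Split $\HH$ into the absolutely continuous and singular subspaces of $X$, which
we call bulk and brane states. Equation~\eqref{eq:current} shows that $V$
vanishes on the brane states. In particular, \emph{$V$ annihilates every
eigenvector of $X$}. (For related results on commutators
see~\cite{Commutators}.) In the bulk we can diagonalize $X$, and $V$ acts
pointwise because it commutes with $X$:
\begin{equation}
\HH_{\text{bulk}}=\int^\oplus\HH(x)\,\dd x,\qquad (V\psi)(x)=V(x)\psi(x).
\end{equation}
For almost every $x$ we have $j_{\phi\psi}(x)=\la\phi(x),V(x)\psi(x)\ra$, and
$V(x)$ reverses chirality. In a KK model, $x$ is the value of the gauge boson
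wavefunction multiplied by the charge of the fermion.

\subsection{Density of the fermion tower}
We will show that \emph{every solution of~\eqref{eq:single} satisfies}
\begin{equation}\label{eq:weyl}
\liminf_{\Lambda\to\infty}\frac{N(\Lambda)}{\Lambda}\ge
\frac1\pi\int\dd x\,\tr|V(x)|^{-1},
\end{equation}
where the trace is taken to be infinite if $V(x)$ has a kernel. That
eigenvalue counting limits the multiplicity of $X$ is familiar
from~\cite{Connes}. To obtain the optimal form~\eqref{eq:weyl} we count plane
waves, following an idea of Berezin~\cite{Berezin}.

Choose measurable fields $e_k(x)$ whose nonzero members form an orthonormal
basis of each $\HH(x)$. They belong to $\HH$ since $X$ is bounded.
Plancherel's theorem gives
\begin{equation}
\sum_k\int\frac{\dd p}{2\pi}\,|\la e^{\ii pX}e_k,\psi\ra|^2
=\int\dd x\,\|\psi(x)\|^2\le\|\psi\|^2 .
\end{equation}
We sum over the eigenvectors of $D$ with eigenvalues in $(-\Lambda,\Lambda)$.
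By~\eqref{eq:chain}, $e^{-\ii pX}De^{\ii pX}=D+pV$. With $p=\Lambda t$, and
with $\theta$ the indicator function of $(-1,1)$, we obtain
\begin{equation}
\frac{N(\Lambda)}{\Lambda}\ge\sum_k\int\frac{\dd t}{2\pi}\,
\la e_k,\theta(D/\Lambda+tV)e_k\ra .
\end{equation}
As $\Lambda\to\infty$, the operators $D/\Lambda+tV$ converge to $tV$ on the
common core $\DD$. Bounded continuous functions of them therefore converge
strongly (Theorems VIII.25 and VIII.20 of~\cite{RS}). Since $\theta$ is an
increasing limit of continuous functions, the lower limit of the integrand is
at least $\la e_k,\theta(tV)e_k\ra$. Fatou's lemma and
$\int\dd t\,\theta(tv)=2/|v|$ now prove~\eqref{eq:weyl}.

Wherever $V(x)\ne0$, the space $\HH(x)$ contains both chiralities and
$\tr|V(x)|^{-1}\ge2/\|V\|$. Hence $N$ grows at least linearly unless $V=0$.

To make this explicit, take any fermion of mass $m>0$, with normalized
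components obeying $D\psi_{L/R}=m\psi_{R/L}$ and diagonal couplings
$x_{L/R}=\la\psi_{L/R},X\psi_{L/R}\ra$. By~\eqref{eq:current},
$j_{\psi_R\psi_L}$ is $\ii m$ times the difference of two probability
distribution functions, so its modulus is at most $m$. Its integral is
\begin{equation}\label{eq:gt}
\la\psi_R,V\psi_L\ra=\ii m(x_L-x_R).
\end{equation}
Therefore $V(x)\neq0$ on a set of length at least $|x_R-x_L|$, and
\begin{equation}\label{eq:weyl2}
\liminf_{\Lambda\to\infty}\frac{N(\Lambda)}{\Lambda}\ge
\frac{2|x_R-x_L|}{\pi\|V\|}.
\end{equation}
The right hand side involves only an axial coupling and the GB couplings.

\subsection{Mass of the first heavy fermion}\label{sec:first}
The SR also limits where the tower can begin. We may restrict to a sector of
fixed conserved charges if these commute with $X$. Suppose this sector
contains $n$ Dirac fermions with masses $m_1\le\dots\le m_n$, and that all its
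other fermions have mass at least $M>m_n$. Let $P_{L/R}$ project on the
components of the $n$ light fermions. We assume that their couplings are
chiral in the sense that, for one of the two signs of $X$,
\begin{equation}
P_LXP_L\le x_0P_L,\qquad P_RXP_R\ge(x_0+\Delta)P_R,\qquad\Delta>0 .
\end{equation}
For $V\ne0$, set $F=\|V\|/\Delta$ and $\bar M=(M^2-m_n^2)^{1/2}$. \emph{Then}
\begin{equation}\label{eq:log}
m_n\le e^{1+6n/5}\Bigl(F+\frac n2\bar M\Bigr)e^{-\bar M/F}.
\end{equation}

The reason is that a gap in the spectrum localizes the light fermions in $x$.
For $0<\delta<1$ and $s=\delta\bar M/\|V\|$, we show in
appendix~\ref{app:loc} that
\begin{equation}\label{eq:moments}
\|e^{s(X-x_0)}P_L\|^2\le K,\quad\|e^{-s(X-x_0-\Delta)}P_R\|^2\le K,\quad
K=e^{6n/5}\Bigl(1+\frac{n\delta^2}{1-\delta^2}\Bigr).
\end{equation}
Since $V$ commutes with $X$, equation~\eqref{eq:gt} gives
\begin{equation}
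m_n\Delta\le|\la e^{-sX}\psi_{R,n},Ve^{sX}\psi_{L,n}\ra|\le\|V\|Ke^{-s\Delta}.
\end{equation}
Put $z=\bar M/F$ and $\delta=z/(1+z)$. Then $s\Delta=\delta z\ge z-1$ and
$\delta^2/(1-\delta^2)\le z/2$, which proves~\eqref{eq:log}.

For $0<m_n\ll F$ the bound reads
\begin{equation}
M\le F\bigl[\ln(F/m_n)+\ln\ln(F/m_n)+O(n)\bigr].
\end{equation}
For the $Z$ boson with Standard Model couplings to the light fermions,
$\Delta=m_Z/v$ with $v=246$~GeV, so $F$ is $v$ times the norm of the GB Yukawa
matrix. By comparison, the Appelquist-Chanowitz scale~\cite{AC} grows like
$v^2/m_n$. Scales that depend only weakly on the fermion mass are also known
from multiple gauge boson production~\cite{DH}. Those are energies at which a
low energy theory fails, whereas~\eqref{eq:log} bounds the mass of a particle.

To see that these bounds are optimal, take a domain wall
fermion~\cite{Kaplan} on $[0,\ell]$, with $X=x$ and
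$\mathcal M=\partial_x+\mu$. The right handed component vanishes at $0$ and
the left handed one at $\ell$. Here $V^2=1$. For $\mu\ell>1$ the heavy masses
are $(\mu^2+k^2)^{1/2}$ with $\tan k\ell=k/\mu$, $k>0$. Hence
$N(\Lambda)/\Lambda\to2\ell/\pi$ and~\eqref{eq:weyl} is an equality. The light
mode has wavefunctions $\sinh q(\ell-x)$ and $\sinh qx$, where
$q\coth q\ell=\mu$, and its mass is $m_1=q/\sinh q\ell$. As
$\mu\ell\to\infty$ we find $\mu\Delta=\mu\ell-1+o(1)$ and
$\bar M\ell=\mu\ell+o(1)$. This saturates~\eqref{eq:weyl2} and gives
$m_1\sim(2/e)\bar Me^{-\bar M/F}$. At large $\bar M/F$, only the constant
factor in~\eqref{eq:log} can therefore be improved.

\section{Reconstruction of the five dimensional theory}\label{sec:rec}
Fermions in six or more dimensions also satisfy~\eqref{eq:single}, and their
towers are denser. In this section we assume the slowest growth that
\eqref{eq:weyl} allows,
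\begin{equation}\label{eq:linear}
\liminf_{\Lambda\to\infty}N(\Lambda)/\Lambda<\infty .
\end{equation}
We derive the bulk equation first, then the BCs, and finally the brane terms
that produce them.

\subsection{The bulk Dirac equation}
By~\eqref{eq:weyl} and~\eqref{eq:linear}, $\HH(x)$ is finite dimensional and
$V(x)$ is invertible for almost every $x$. Since $V(x)$ reverses chirality,
$\HH(x)$ has the same number $n(x)$ of left and right handed components.

The mass eigenstates are complete, so their values span $\HH(x)$ almost
everywhere. Up to a null set, the bulk is thus a countable union of sets on
each of which a fixed choice of chiral mass eigenstates
$\phi_1,\dots,\phi_{2n}$ gives a basis. On such a set, write $u$ and $w$ for
the components of $\psi\in\DD$ and of $\xi=D\psi$ in this basis. Define
\begin{equation}
J_{kl}=j_{\phi_k\phi_l},\quad a_k=j_{\phi_k\psi},\quad
\rho_{kl}=\la\phi_k(x),\phi_l(x)\ra,\quad B_{kl}=\la\phi_k(x),(D\phi_l)(x)\ra .
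\end{equation}
Then $u=J^{-1}a$. This formula also defines $u$ near any point where $J$ is
continuous and invertible. Because $J$ and $a$ have bounded variation, they
are differentiable almost everywhere, and their derivatives are the densities
of the measures~\eqref{eq:nu}:
\begin{equation}
J'=\ii(B-B^\dagger),\qquad a'=\ii(\rho w-B^\dagger u).
\end{equation}
Inserting these in $Ju'=a'-J'u$ gives
\begin{equation}\label{eq:pre}
\rho w=-\ii Ju'+Bu .
\end{equation}

In chiral blocks, $\rho$ is diagonal while $J$ and $B$ are off-diagonal. Let
$\ii C$ be the upper right block of $J$, and put $S=\text{diag}(1,C^{-1})$.
Then
\begin{equation}
S^\dagger JS=J_0\equiv\begin{pmatrix}0&\ii\\-\ii&0\end{pmatrix},\qquad
S^\dagger\rho S\equiv Z=\begin{pmatrix}Z_L&0\\0&Z_R\end{pmatrix}>0 .
\end{equation}
Under $u\to Su$, $w\to Sw$, the matrix $B$ in~\eqref{eq:pre} is replaced by
$\tilde B=S^\dagger BS-\ii S^\dagger JS'$. This is hermitian, because
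$\tilde B-\tilde B^\dagger=-\ii(S^\dagger JS)'=0$. We call its lower left
block $\mu$ and write $u=(\chi,\eta)$ in the new basis.

We conclude that \emph{the SR~\eqref{eq:single} and linear growth imply, at
almost every point of the bulk, that $\xi=D\psi$ is given by}
\begin{equation}\label{eq:dirac}
Z_L\xi_L=\eta'+\mu^\dagger\eta,\qquad Z_R\xi_R=-\chi'+\mu\chi .
\end{equation}
For mass eigenstates these are the KK equations of the five dimensional
lagrangian
\begin{equation}\label{eq:bulk}
\mathscr L_5=\ii\chi^\dagger Z_L\bar\sigma^\mu\partial_\mu\chi
+\ii\eta^\dagger Z_R\sigma^\mu\partial_\mu\eta
-\bigl[\eta^\dagger(-\chi'+\mu\chi)+\text{h.c.}\bigr].
\end{equation}
The current is $\tilde u^\dagger J_0u$ and the velocity is $V(x)=Z^{-1}J_0$.
The matrices $Z_{L/R}(x)$ and $\mu(x)$ describe warping and bulk masses. They
also allow the fermions to have their own velocity in the fifth direction, as
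in~\cite{FS}.

\subsection{Boundary conditions}\label{sec:bcs}
We say that a solution has \emph{finitely many branes} if there are points
$x_1<\dots<x_p$ away from which $X$ has no singular spectrum and the matrix of
currents $j_{IJ}(x)$ between mass eigenstates has locally constant rank. This
is a condition on the four dimensional masses and couplings, and it holds in
the models of~\cite{CGHST,Schwinn}. We assume it for the rest of this section.
The states on the brane at $x_r$ form the eigenspace
$\HH_r=E(\{x_r\})\HH$, which may be zero or infinite dimensional.

Between two branes all currents are absolutely continuous, and $j_{IJ}$ has
rank $2n$. Near every point we can choose the $\phi_k$ so that $J$ is
invertible. There $u$ is absolutely continuous, and $Z$ and $\mu$ are
integrable. At a point where two choices overlap, both maps
$\psi\mapsto u(x)$ are onto $\mathbb C^{2n}$ and reproduce the same current.
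They therefore have the same kernel and differ by a matrix that preserves
$J_0$ and chirality. Absorbing this constant matrix in one of the bases, we
join the pieces and obtain~\eqref{eq:dirac} on the whole open interval.

Call $(\psi,\xi)\in\HH\times\HH$ a \emph{bulk solution} if $u$ is locally
absolutely continuous and satisfies~\eqref{eq:dirac} between the branes. Its
brane components $\psi_r,\xi_r\in\HH_r$ are unrestricted. For two bulk
solutions,
\begin{equation}\label{eq:cons}
(\tilde u^\dagger J_0u)'=\ii\la\tilde\psi(x),\xi(x)\ra-\ii\la\tilde\xi(x),\psi(x)\ra
\end{equation}
is integrable, so the current has limits on both sides of each brane. Each
limit is a hermitian form of rank at most $2n$ that connects opposite
chiralities. We define the boundary value $u_\pm$ at $x_r\pm0$ as the class of
a bulk solution modulo the null space of this form. In a suitable basis the
form is again $\tilde u_\pm^\dagger J_0u_\pm$. If $Z$ and $\mu$ are integrable
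up to the brane, $u_\pm$ is the ordinary limit of $u$. The general definition
also covers singular warp factors.

We collect the data at $x_r$ in $d_r=(u_-,u_+,\psi_r,\xi_r)$ and set
\begin{equation}
\omega(\tilde d_r,d_r)=\tilde u_+^\dagger J_0u_+-\tilde u_-^\dagger J_0u_-
-\ii\la\tilde\psi_r,\xi_r\ra+\ii\la\tilde\xi_r,\psi_r\ra .
\end{equation}
Let $\BB_r$ be the space of data of the pairs $(\psi,D\psi)$ with
$\psi\in\DD$. We claim that \emph{$\BB_r$ equals its own $\omega$-orthogonal
complement $\BB_r^\omega$, and}
\begin{equation}\label{eq:bcs}
\psi\in\DD,\ D\psi=\xi\quad\Longleftrightarrow\quad
(\psi,\xi)\text{ is a bulk solution with }d_r\in\BB_r\text{ for all }r .
\end{equation}

Indeed, the jump of the current given by~\eqref{eq:current} shows that
$\BB_r\subset\BB_r^\omega$ at each brane separately. Integrating
\eqref{eq:cons} gives
\begin{equation}
\la\tilde\psi,\xi\ra-\la\tilde\xi,\psi\ra=\ii\sum_r\omega(\tilde d_r,d_r).
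\end{equation}
If a bulk solution has $d_r\in\BB_r^\omega$ for all $r$, it follows that
$\la\phi,\xi\ra=\la D\phi,\psi\ra$ for every $\phi\in\DD$. Self-adjointness
then gives $\psi\in\DD$ and $D\psi=\xi$, which proves~\eqref{eq:bcs}.
Furthermore, any data at one brane belong to a bulk solution with vanishing
data at all the others. To construct it, take representatives of $u_\pm$ on
the two adjacent intervals, cut them off by
$(\psi,\xi)\to(h\psi,h\xi-\ii h'V\psi)$ with a smooth function $h$, and add
the desired brane components. Applying this to data in $\BB_r^\omega$ shows
that $\BB_r^\omega\subset\BB_r$.

Describing self-adjoint BCs by such subspaces is standard~\cite{EM}. For five
dimensional fermions without brane states see~\cite{Graph}. What the SR adds
is the differential equation itself and the fact that no BC connects two
different values of $x$.

\subsection{Brane localized terms}
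Suppose now that $\HH_r$ is finite dimensional. Chirality splits $\BB_r$ into
the data $\BB_r^L$ of left handed and $\BB_r^R$ of right handed states. The
elements of $\BB_r^L$ are triples $(\chi,\psi_{r,L},\xi_{r,R})$ with
$\chi=(\chi_-,\chi_+)$. The form $\omega$ pairs left and right handed data
nondegenerately, so $\BB_r^R$ is the annihilator of $\BB_r^L$.

Neither space contains a nonzero triple $(0,0,\xi)$, since~\eqref{eq:bcs}
would then give $D0=\xi$. For $\BB_r^L$ this says that $\xi_{r,R}$ is
determined by $\chi$ and $\psi_{r,L}$. For $\BB_r^R$ it says that every value
of $\psi_{r,L}$ occurs in $\BB_r^L$. Let $\mathcal F$ be the space of allowed
values of $\chi$, and $\mathcal K$ the space of values of $\psi_{r,L}$ that
occur with $\chi=0$. Then
\begin{equation}
\BB_r^L=\{(\chi,\ \zeta_L+A\chi,\ M_1\zeta_L+M_2\chi):
\chi\in\mathcal F,\ \zeta_L\in\mathcal K\}
\end{equation}
with linear maps $M_1$, $M_2$ and $A$, where $A$ maps $\mathcal F$ onto
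$\mathcal K^\perp$. Write $\zeta_R=\psi_{r,R}$ and $\kappa=A^\dagger A$. The
free part of~\eqref{eq:lag} is then the integral of~\eqref{eq:bulk} plus the
brane terms
\begin{equation}\label{eq:brane}
\mathscr L_r=\ii\chi^\dagger\kappa\bar\sigma^\mu\partial_\mu\chi
+\ii\zeta_L^\dagger\bar\sigma^\mu\partial_\mu\zeta_L
+\ii\zeta_R^\dagger\sigma^\mu\partial_\mu\zeta_R
-\bigl[\zeta_R^\dagger(M_1\zeta_L+M_2\chi)+\text{h.c.}\bigr],
\end{equation}
subject to $\chi\in\mathcal F$. The conditions on $\eta$ follow by varying the
action.

The constraint $\chi\in\mathcal F$ expresses some components of $\chi$ linearly
in terms of the others. It is the matrix version of the BCs that represent
orbifold projections and brane Dirac masses in~\cite{CGHST,Schwinn}. The
matrix $\kappa$ is a BKT, and $M_2$ mixes bulk and brane fermions. A BKT for
$\eta$ is the case in which $\zeta_L$ is absent, where the variation of $\chi$
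ties $\eta$ to $\zeta_R$. Hence \emph{on a brane with finitely many states,
combinations of the mechanisms checked in~\cite{Schwinn} are the only
possibilities}.

\section{Consistency with the gauge symmetry}\label{sec:gauge}
We now impose all the SRs~\eqref{eq:srs} for a KK tower of gauge bosons. In
section~\ref{sec:reduced} the gauge group is arbitrary and the couplings are
taken to be overlap integrals. In section~\ref{sec:ew} we derive this form of
the couplings for the electroweak model.

\subsection{Sum rules for KK gauge bosons}
Let a compact group with Lie algebra $\mathfrak g$ be gauged on
$0\le y\le\ell$ and broken by BCs to closed connected subgroups with algebras
$\mathfrak h_0$ and $\mathfrak h_\ell$. We assume
$\mathfrak h_0+\mathfrak h_\ell=\mathfrak g$, which is the condition that $A_5$
has no physical zero mode. Any smooth positive warp factor and any nonnegative
invariant gauge BKTs are allowed.

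A \emph{profile} is a $\mathfrak g$-valued function $f$ in the Sobolev space
$H^1$ with $f(0)\in\mathfrak h_0$ and $f(\ell)\in\mathfrak h_\ell$. We write
$f\times h$ for the pointwise Lie bracket. The KK wavefunctions $f_\alpha$ are
orthonormal in the invariant scalar product $(\,,)$ of the kinetic term. For
every profile $h$ they satisfy
\begin{equation}\label{eq:modes}
\int\dd y\,p(y)\,f_\alpha'\cdot h'=m_\alpha^2(f_\alpha,h),
\end{equation}
where $p>0$ contains the warp factor. Every profile has an expansion
$f=\sum c_\alpha f_\alpha$ that converges in the norm
$\|f\|_1^2=\sum(1+m_\alpha^2)c_\alpha^2$, which is equivalent to that of
$H^1$. The triple couplings are
$g^{\alpha\beta\gamma}=(f_\alpha\times f_\beta,f_\gamma)$. Taking
$h=f_\beta\times f_\gamma$ in~\eqref{eq:modes} and combining the three cyclic
permutations gives the known identity~\cite{OS,Schwinn}
\begin{equation}\label{eq:tphi}
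\int\dd y\,p\,(f_\alpha\times f_\beta')\cdot f_\gamma'
=\tfrac12(m_\beta^2+m_\gamma^2-m_\alpha^2)\,g^{\alpha\beta\gamma}.
\end{equation}

Put $T(f)=\sum c_\alpha T^\alpha$ and $G(f)=\ii[D,T(f)]$, the latter
understood through its matrix elements on $\DD$. If $\|T(f)\|\le C\|f\|_1$,
both are continuous in $f$. Since
$\mathfrak h_0+\mathfrak h_\ell=\mathfrak g$, the equation $k'=f\times h'$ is
solved by a profile $k$, which is unique up to massless modes. For KK
wavefunctions its coefficients follow from~\eqref{eq:modes}
and~\eqref{eq:tphi}. The SRs~\eqref{eq:srs} therefore state that
\begin{subequations}\label{eq:srf}
\begin{align}
[T(f),T(h)]&=\ii T(f\times h),\label{eq:srf1}\\
[T(f),G(h)]&=\ii G(k),\qquad k'=f\times h',\label{eq:srf2}
\end{align}
\end{subequations}
whenever $f$ and $h$ are KK wavefunctions.

\subsection{The reduced gauge symmetry}\label{sec:reduced}
Let $D$ be any mass operator of the form~\eqref{eq:bcs} in the variable $y$,
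with bounded $V=Z^{-1}J_0$. The branes $y_r$ include the two endpoints, and we
set $\mathfrak h_r=\mathfrak g$ on interior branes. Let $\chi$ and $\eta$
transform with hermitian generators $\tau$ that commute with $Z_{L/R}$ and
$\mu$. Let each $\HH_r$ carry a unitary representation of the unbroken group,
with bounded generators $t_r$ that preserve chirality. The overlap couplings
are
\begin{equation}\label{eq:overlap}
T(f)=\tau(f(y))\oplus\bigoplus_rt_r(f(y_r)).
\end{equation}
No symmetry is assumed for the BCs $\BB_r$. We show that \emph{the following
three statements are equivalent}:
\begin{itemize}
\item[(i)] The couplings satisfy (A2) and the SRs~\eqref{eq:srs}.
\item[(ii)] The three point WI holds with GB couplings given by bulk overlaps,
that is, $G(f)=\tau(f')V$ for all profiles with bounded derivative.
\item[(iii)] Each $\BB_r$ is invariant under $\mathfrak h_r$.
\end{itemize}

If $(\psi,\xi)$ is a bulk solution, then by~\eqref{eq:dirac} so is
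\begin{equation}\label{eq:transformed}
\bigl(T(f)\psi,\ T(f)\xi-\ii\tau(f')V\psi\bigr).
\end{equation}
Its data at $y_r$ are obtained by acting on $d_r$ with the generator $f(y_r)$,
which can be any element of $\mathfrak h_r$. Statement (ii) says that
\eqref{eq:transformed} is of the form $(\phi,D\phi)$ whenever $\xi=D\psi$.
By~\eqref{eq:bcs} this is equivalent to (iii).

If (ii) holds, then (A2) is clear. Equation~\eqref{eq:srf1} holds
because~\eqref{eq:overlap} is a representation. Since $V$ vanishes on the
branes and commutes with $\tau$, we also have
$[T(f),\tau(h')V]=\ii\tau(f\times h')V$, which is~\eqref{eq:srf2}.

Conversely, assume (i). Then $T^\alpha$ preserves $\DD$. Comparing the bulk
equation for $T^\alpha\psi$ with~\eqref{eq:transformed} shows that
$R^\alpha=G^\alpha-\tau(f_\alpha')V$ maps into the brane states. Being
hermitian, $R^\alpha$ vanishes on the bulk states. The brane states are spanned
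by eigenvectors of $T^\alpha$, because the unbroken groups are compact. By
section~\ref{sec:coord}, $G^\alpha$ annihilates these eigenvectors, and so does
$\tau(f_\alpha')V$. Hence $R^\alpha=0$. A matrix element of $\tau(f')V$ on
$\DD$ is an integral of $f'$ against bounded currents, so it is continuous in
$\|f\|_1$. Expanding $f$ in KK wavefunctions gives (ii).

The criterion found in~\cite{Schwinn} for particular brane terms is thus
necessary and sufficient for all BCs~\eqref{eq:bcs}, including warped
backgrounds and branes with infinitely many states. The last step used only
the SRs with $\alpha=\beta$, so for overlap couplings these imply all the
others.

\subsection{Higgsless EWSB}\label{sec:ew}
Consider the $SU(2)_L\times SU(2)_R\times U(1)$ model of~\cite{CGMPT}. The two
$SU(2)$ profiles agree at $y=\ell$, so we can join them into a single function
$f$ on $[0,2\ell]$, equal to $f_L(y)$ on the first half and to $f_R(2\ell-y)$
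on the second. The remaining BC is $f^1(2\ell)=f^2(2\ell)=0$. We supplement $f$
by the constant $U(1)$ profile that matches $f^3(2\ell)$. The constant profile
with $f^3=1$ is the photon, whose coupling is the electric charge $Q$.

For the fermions we return to the four dimensional setting of
section~\ref{sec:sr}. We strengthen (A2) to control the sums over the gauge
boson tower, and we exclude exotic charges:
\begin{itemize}
\item[(A3)] $\|T(f)\|\le C\|f\|_1$, and $G(f)$ is bounded whenever $f'$ is.
\item[(A4)] $Q$ has only two eigenvalues, which differ by one.
\end{itemize}

In appendix~\ref{app:ew} we show that \emph{the SRs then force the following
structure}. The space $\HH$ is a sum of doublets and singlets of an $SU(2)$
with generators $\tau^a$. There is a hermitian operator $Y$ with spectrum in
$[0,2\ell]$ that commutes with $\tau^a$, $Q$ and chirality. Its eigenspace at
$2\ell$ consists exactly of the singlets. The operator $V=\ii[D,Y]$ is bounded
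and commutes with $Y$ and $\tau^a$, and
\begin{equation}\label{eq:ew}
T(f)=f^a(Y)\tau^a+f^3(2\ell)(Q-\tau^3),\qquad G(f)={f^a}'(Y)\,\tau^aV,
\end{equation}
where $f'$ is bounded in the second equation. Conversely, substitution shows
that~\eqref{eq:ew} solves~\eqref{eq:srf} for these profiles. The couplings to
the $SU(2)$ towers are therefore overlap integrals, and the fermions live in
the same extra dimension as the gauge bosons.

The pair $(Y,V)$ satisfies~\eqref{eq:single}, so sections~\ref{sec:single}
and~\ref{sec:rec} apply to it. Assume linear growth and finitely many branes.
Then $D$ has the form~\eqref{eq:bcs}, and the $\tau^a$ can be taken to be
constant matrices commuting with $Z_{L/R}$ and $\mu$
(appendix~\ref{app:const}). The argument leading from (ii) to (iii) shows that
the BCs are $SU(2)$ invariant on every brane with $y_r<2\ell$, and $Q$
invariant at $2\ell$.

Folding the interval back, we find bulk doublets of $SU(2)_L$ and of $SU(2)_R$.
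Their BCs respect $SU(2)_{L+R}$ at $y=\ell$ and $SU(2)_L\times U(1)_Y$ at
$y=0$. This is the construction of~\cite{CGHST,Schwinn}, with general bulk
coefficients and possibly with gauge invariant interior branes.

Two restrictions in this result cannot simply be dropped. First, without (A4)
a vectorlike fermion could couple as
$\tau(f(y_1))\otimes1+1\otimes\tau(f(y_2))$, which satisfies the SRs although
it involves two points. Such products of point evaluations are the general
irreducible bounded unitary representations of semisimple current algebras on
a compact space~\cite{JN}. Second, the $U(1)$ profiles that vanish at $y=0$
are not covered by~\eqref{eq:ew}. They commute with all profiles, and their
couplings can be set to zero without violating~\eqref{eq:srf}. The SRs
therefore do not force these couplings to be overlaps.

\section{Summary and conclusions}
We have solved the fermionic unitarity SRs of theories without scalars,
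assuming a discrete spectrum and bounded couplings. The SR for one vector boson
already provides a fifth coordinate and a locally conserved current. It implies
the optimal lower bound~\eqref{eq:weyl} on the density of the tower and the
logarithmic bound~\eqref{eq:log} on the first heavy fermion.

If the tower grows linearly, the fermions obey the five dimensional Dirac
equation~\eqref{eq:dirac} almost everywhere. With finitely many branes, the
mass operator is completely described by this equation and the local
BCs~\eqref{eq:bcs}. On branes with finitely many states, these BCs come from
brane masses, BKTs and mixing with brane fermions. For overlap couplings the
SRs, the WIs and invariance under the reduced gauge symmetry are equivalent.
In the electroweak model without exotic charges, the overlap form of the
$SU(2)$ couplings follows as well.

We have not classified the BCs of solutions with infinitely many branes, and we
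have not considered Majorana masses. Our results concern the cancellation of
growing terms in four point tree amplitudes. They do not remove the cutoff that
partial wave unitarity imposes on a five dimensional gauge theory~\cite{CDH}.

\appendix
\section{Localization of the light fermions}\label{app:loc}
We prove~\eqref{eq:moments} by deriving a Poincar\'e inequality from the SR and
applying the iteration of Aida and Stroock~\cite{AS} in matrix form. Shift $X$
so that $x_0=0$. For real $f$, equation~\eqref{eq:chain} gives
$Df\psi_{L,i}=m_if\psi_{R,i}-\ii f'V\psi_{L,i}$. In the squared norm of this
vector, the cross term is
\begin{equation}
m_i\,\text{Re}\,\la\psi_{R,i},-\ii(f^2)'V\psi_{L,i}\ra
=m_i^2\bigl(\|f\psi_{L,i}\|^2-\|f\psi_{R,i}\|^2\bigr),
\end{equation}
where we used~\eqref{eq:chain} for $f^2$. Hence
$\|Df\psi_{L,i}\|^2=m_i^2\|f\psi_{L,i}\|^2+\|f'V\psi_{L,i}\|^2$, or
\begin{equation}
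\sum_J(m_J^2-m_i^2)\,|\la\psi_{L,J},f(X)\psi_{L,i}\ra|^2=\|f'(X)V\psi_{L,i}\|^2 .
\end{equation}
On summing over $i\le n$, the terms with $J\le n$ cancel in pairs. In the
remaining terms $m_J^2-m_i^2\ge\bar M^2$.

Take $f=e^{sX}$ and define the $n\times n$ matrices $A(s)=P_Le^{sX}P_L$ and
\begin{equation}
\Sigma=A(2s)-A(s)^2=P_Le^{sX}(1-P_L)e^{sX}P_L\ge0 .
\end{equation}
We have just shown that
$\tr\Sigma\le\delta^2\tr A(2s)\le\delta^2(\tr\Sigma+n\|A(s)\|^2)$. Together
with $\|\Sigma\|\le\tr\Sigma$, this yields
\begin{equation}
\|A(2s)\|\le\Bigl(1+\frac{n\delta^2}{1-\delta^2}\Bigr)\|A(s)\|^2 .
\end{equation}
We iterate, halving $s$ and $\delta$ at each step. Since $P_LXP_L\le0$, we have
$\|A(\epsilon)\|\le1+O(\epsilon^2)$ for $\epsilon>0$, so
$\limsup_k\|A(2s/2^k)\|^{2^k}\le1$. Therefore
\begin{equation}
\|e^{sX}P_L\|^2=\|A(2s)\|\le\prod_{k\ge0}
\Bigl(1+\frac{n\delta^2}{4^k-\delta^2}\Bigr)^{2^k}.
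\end{equation}
The logarithm of the product over $k\ge1$ is at most $n$ times
\begin{equation}
\sum_{k\ge1}\frac{2^k}{4^k-1}\le\frac23+\frac4{15}+\frac8{63}
+\frac{256}{255}\cdot\frac18<\frac65 .
\end{equation}
This proves the first inequality in~\eqref{eq:moments}. The second follows by
exchanging the chiralities and replacing $X$ by $\Delta-X$.

\section{Solution of the electroweak sum rules}\label{app:ew}
\subsection{Gauge boson couplings}
Let $\HH_u$ and $\HH_d$ be the eigenspaces of $Q$ with the larger and the
smaller charge, and let $\varepsilon=\pm1$ on them. Both $D$ and $\varepsilon$
preserve these spaces. Denote the basis of $su(2)$ by $e_1,e_2,e_3$, and let
$a,b,c$ be real $H^1$ functions vanishing at $2\ell$. Define
\begin{equation}
W(a)=T(ae_1)+\ii T(ae_2),\qquad U(a)=2\varepsilon T(ae_3).
\end{equation}
By (A3), equation~\eqref{eq:srf1} extends to all profiles. It gives
$[Q,U(a)]=0$ and $[Q,W(a)]=W(a)$. By (A4), $W(a)$ maps $\HH_d$ to $\HH_u$ and
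vanishes on $\HH_u$. The commutation relations then become
\begin{align}
W(a)W(b)^\dagger+W(b)^\dagger W(a)&=U(ab),\label{eq:ww}\\
U(c)W(a)+W(a)U(c)&=2W(ac).\label{eq:uw}
\end{align}

By~\eqref{eq:ww}, $W(a)W(b)^\dagger W(c)$ equals both $U(ab)W(c)$ and
$W(a)U(bc)$. It is therefore totally symmetric in $a,b,c$, and
by~\eqref{eq:uw} it equals $W(abc)$. Every function that vanishes near $2\ell$
is a product $ab$, so such products are dense. By continuity,
\begin{equation}\label{eq:module}
U(a)W(c)=W(c)U(a)=W(ac).
\end{equation}
Multiplying~\eqref{eq:ww} by $U(c)$ gives $U(c)U(ab)=U(abc)$, so $U$ is
multiplicative. We extend it to all of $H^1$ by $U(1)=1$ and define $Y=U(y)$.
For real $\lambda\notin[0,2\ell]$ the function $(y-\lambda)^{-1}$ lies in
$H^1$, so the spectrum of $Y$ is contained in $[0,2\ell]$. Approximation by
polynomials gives $U(a)=a(Y)$.

Let $z(y)=2\ell-y$ and $\HH_s=\ker z(Y)$. By~\eqref{eq:ww}
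and~\eqref{eq:module}, the polar decomposition of $W(z)$ is $z(Y)\tau^+$. Here
$\tau^+$ commutes with $Y$ and maps $\HH_d\cap\HH_s^\perp$ isometrically onto
$\HH_u\cap\HH_s^\perp$. Writing $\tau^+=\tau^1+\ii\tau^2$, and setting
$\tau^3=\varepsilon/2$ on $\HH_s^\perp$ and $\tau^3=0$ on $\HH_s$, we obtain
the doublets and singlets. The range of $W(a)$ is orthogonal to $\HH_s$
by~\eqref{eq:ww}. Hence $z(Y)W(a)=a(Y)W(z)$ implies $W(a)=a(Y)\tau^+$. Finally,
$T(f)=T(f-f(2\ell))+f^3(2\ell)Q$ is the first equation in~\eqref{eq:ew}.

\subsection{Goldstone boson couplings}
If $f$ is a KK wavefunction, $T(f)$ preserves $\DD$, so the matrix elements
of~\eqref{eq:srf2} extend by continuity to all $h$. If $h'$ is bounded, so is
$G(h)$, and the equation then extends to all $f$.

The operator $V=\ii[D,Y]=-2\varepsilon G(ze_3)$ is bounded by (A3). Taking
$f=h=ze_3$ in~\eqref{eq:srf2} gives $[Y,V]=0$. By section~\ref{sec:coord}, $V$
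vanishes on $\HH_s$, and
\begin{equation}\label{eq:g3}
G(ae_3)=a'(Y)\tau^3V\qquad\text{for }a\in C^1 .
\end{equation}
Next take $f=z(e_1+\ii e_2)$ and $h=-z(e_1-\ii e_2)$, extending $T$ and $G$
complex linearly. The operator $\Gamma=G(h)$ maps $\HH_u$ to $\HH_d$ and
vanishes on $\HH_d$. Equations~\eqref{eq:srf2} and~\eqref{eq:g3} give
\begin{equation}
z(Y)\tau^+\Gamma-\Gamma\tau^+z(Y)=\varepsilon z(Y)V .
\end{equation}
On $\HH_s^\perp$ the operator $z(Y)$ is injective and has dense range. Hence
$V=\tau^+\Gamma$ on $\HH_u$ and $V=\Gamma\tau^+$ on $\HH_d$. It follows that
$V\tau^+=\tau^+\Gamma\tau^+=\tau^+V$, so $V$ commutes with all $\tau^a$.

Finally take $h=-ze_3$ and $f=ae_1$ or $ae_2$. Together with~\eqref{eq:g3},
this gives $G(k)={k^a}'(Y)\tau^aV$ for every profile whose derivative lies in
$H^1$ and vanishes at $2\ell$. Any bounded derivative is almost everywhere the
limit of a uniformly bounded sequence of such functions. Since $V$ vanishes on
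the singular subspace of $Y$, dominated convergence proves the second equation
in~\eqref{eq:ew}.

\subsection{Constant generators}\label{app:const}
Between two branes we remove $\mu$ from~\eqref{eq:dirac} by the change of basis
$\chi\to P\chi$, $\eta\to(P^\dagger)^{-1}\eta$, where $P'=\mu P$. A generator
$\tau^a$ commutes with $Y$ and chirality, so it acts on $\chi$ and $\eta$ by
matrices $\tau_L(y)$ and $\tau_R(y)$. Hermiticity means
$Z_{L/R}\tau_{L/R}=\tau_{L/R}^\dagger Z_{L/R}$. Commutation with
$V=Z^{-1}J_0$ then gives $\tau_R=\tau_L^\dagger$.

Take the left handed state $\psi$ with $\chi=h(y)\chi_0$, where $\chi_0$ is
constant and $h$ is smooth, supported between the branes and equal to one on a
subinterval. By~\eqref{eq:bcs}, $\psi\in\DD$ and $D\psi$ vanishes on the
subinterval. Choose a smooth profile with $f=e_a$ there and $f(2\ell)=0$.
By~\eqref{eq:ew}, $DT(f)\psi$ also vanishes on the subinterval, so
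$\tau_L(y)\chi_0$ is constant on it. Thus $\tau_L$ is constant between the
branes. A constant change of basis that sets $Z_L=1$ at one generic point makes
all three generators hermitian. Then $\tau_L=\tau_R$, and they commute with
$Z_L$ and $Z_R$.

\end{document}
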